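\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\FL}{(-\Delta)^{(2-\sigma)/2}}

\begin{document}

\title[A Barrier Proof of The Nonlocal ABP Estimate]{An Elementary Barrier Proof of The Guillen--Schwab ABP Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Aleksandrov--Bakelman--Pucci estimate of Guillen and Schwab for integro-differential equations of order $\sigma\in(0,2)$. The norms of the right hand side are taken on the contact set, and the constant is independent of $\sigma$ and of the upper ellipticity bound. The supersolution is compared with a smooth barrier. The barrier is a fractional Laplacian of a locally convex potential, which is found by maximizing over convex functions subject to finitely many difference inequalities. No existence or regularity theorem for elliptic equations is used. The same barrier gives better exponents when $\sigma\neq1$.
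\end{abstract}

\keywords{ABP Estimate, Integro-Differential Equations, Barriers, Convex Functions}
\subjclass[2020]{35B50, 35R09, 35D40, 47G20}

\maketitle

\section{Introduction}\label{sec:Intro}

A lower bound for supersolutions can always be sought by sliding a subsolution underneath them. When the coefficients of the equation are merely measurable, it is natural to want one subsolution which serves for all of them. This suggests the following question.

\begin{question}\label{q:Basic}
Let $g\geq0$ be bounded, with small $L^n$ norm. Is there a uniformly small smooth function $w$ such that $Lw\geq g$ for every operator $L$ in a given ellipticity class?
\end{question}

We answer this for the class introduced by Guillen and Schwab \cite{GS}, and show that their Aleksandrov--Bakelman--Pucci (ABP) estimate follows at once. Let $\sigma\in(0,2)$ and $0<\lambda\leq n\Lambda$. Write $\delta v(x,y)=v(x+y)+v(x-y)-2v(x)$, and define the fractional Hessian and the minimal operator by
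\begin{align*}
H(v,x)&=(2-\sigma)\int_{\R^n}\delta v(x,y)\,\frac{y\otimes y}{|y|^{n+\sigma+2}}\,dy,\\
M^-(v,x)&=\inf\big\{\Tr(A\,H(v,x)):\ 0\leq A\leq\Lambda\Id,\ \Tr(A)\geq\lambda\big\}.
\end{align*}
We consider viscosity supersolutions of
\begin{equation}\label{eq:Main}
\begin{cases}
M^-(u,x)\leq f(x)&\text{in }B_1,\\
u\geq0&\text{in }\R^n\setminus B_1.
\end{cases}
\end{equation}
The fractional envelope of $u$ and its contact set are
\begin{equation}\label{eq:Envelope}
\begin{aligned}
\Gamma_u(x)&=\sup\{v(x):\ H(v,\cdot)\geq0\text{ in }B_3,\ v\leq u\mathbf 1_{B_1}\text{ in }\R^n\},\\
K_u&=\{x\in B_1:\ \Gamma_u(x)=u(x)\}.
\end{aligned}
\end{equation}
These are the objects of \cite[Section 3]{GS}, since the matrix $h_\sigma$ used there is a positive multiple of $H$.

\begin{thm}[Guillen and Schwab, {\cite[Theorem 1.3]{GS}}]\label{thm:Main}
Let $f\in C(\overline{B_1})$, and let $u$ be a bounded, lower semicontinuous function on $\R^n$ satisfying \eqref{eq:Main} in the viscosity sense. Then
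\[
-\inf_{B_1}u\leq\frac{C(n)}{\lambda}\,\norm{f^+}_{L^\infty(K_u)}^{(2-\sigma)/2}\,\norm{f^+}_{L^n(K_u)}^{\sigma/2}.
\]
\end{thm}

Two comments on the statement may be useful.

\begin{rem}
The constant depends on neither $\sigma$ nor $\Lambda$, and the $L^\infty$ norm is an essential supremum. We do not assume that $u\leq0$ in $B_1$. The condition $A\geq0$, which makes the kernels nonnegative, is implicit in \cite{GS} and explicit in \cite{Ki1}.
\end{rem}

\begin{rem}
All we need to know about $\Gamma_u$ is that bounded smooth functions are allowed to compete in \eqref{eq:Envelope}. In particular, neither the equation solved by $\Gamma_u$ nor its regularity plays any role.
\end{rem}

Section \ref{sec:Background} discusses earlier work and the plan of the argument. The proof itself takes up Sections \ref{sec:Potential}, \ref{sec:Barrier} and \ref{sec:Proof}, which contain respectively a statement about convex functions, the answer to Question \ref{q:Basic}, and the comparison with $u$. Section \ref{sec:Exponents} records an improvement of the exponents.

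\section{Background and Main Ideas}\label{sec:Background}

\subsection{Earlier Work}
For general kernels comparable to $|y|^{-n-\sigma}$, Caffarelli and Silvestre \cite{CS} proved an ABP estimate in which a Riemann sum of local suprema of $f$ takes the place of the integral. Jiang and Xu \cite{JX} recently showed that no $L^p$ estimate with $p<\infty$ holds in that generality, so some structure on the kernels is necessary.

The proof of Theorem \ref{thm:Main} in \cite{GS} regularizes $u$ by inf-convolution and establishes regularity for the nonlocal obstacle problem solved by the envelope. It then applies Aleksandrov's estimate to the Riesz potential of the envelope, and returns from the potential to $u$ by counting dyadic rings around a minimum point. We know of no other proof of the statement on the contact set.

Kitano \cite{Ki1} used Theorem \ref{thm:Main} and an iteration to remove the $L^\infty$ norm when $\sigma$ is close to $2$. In \cite{Ki2} he obtained $L^p$ estimates for suitable $p>n/\sigma$, and this is the work closest to ours. There $u$ is compared with the classical solution of a nonlocal Dirichlet problem, which is estimated by writing it as a fractional Laplacian of its Riesz potential. That argument relies on nonlocal Evans--Krylov theory, second order $W^{2,p}$ and ABP estimates, and lemmas from \cite{GS}. Its constants depend on $\Lambda$, and the norms are taken over the whole ball.

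\subsection{Sketch of The Proof}
We construct the potential first, without reference to $u$. Given $g\geq0$, we find a function $P$, convex in $B_3$, with
\[
\Delta P\geq g\ \text{ in }B_3,\qquad |P|\leq C\norm{g}_{L^n},\qquad |D^2P|\leq C\norm{g}_{L^\infty}.
\]
The barrier is a multiple of $w=\FL P$. Convexity of $P$ gives $H(w,\cdot)\geq c\,g\Id$ in $B_3$, and interpolation between the bounds on $P$ and $D^2P$ gives exactly the product of norms in Theorem \ref{thm:Main}. Since $w$ is smooth, it is a test function for $u$. Since $H(w,\cdot)\geq0$, it can only touch the negative part of $u$ from below at points of $K_u$.

Several of these ideas are borrowed. The link between $H$ and the Hessian of the potential is due to Guillen and Schwab \cite[Lemma 5.1]{GS}. The interpolation inequality is standard and appears as a side remark in \cite[Proposition 4.10]{GS}. We reprove both. The use of a convex barrier which is independent of the coefficients goes back to Krylov \cite{Kr}. Raising a convex function by a plane is part of the classical Perron method for the Monge--Amp\`ere equation, and covering slopes by boxes is the discrete Aleksandrov argument of Kuo and Trudinger \cite{KT}.

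The ingredient we have not seen elsewhere is the bound on $D^2P$ in Proposition \ref{prop:Potential}. It comes from a comparison with averages of translates, a device familiar from obstacle problems, and it is what makes the rest of the proof short.

\subsection{Notation}
\begin{enumerate}
\item The letters $C$ and $c$ denote positive constants depending only on $n$.
\item $\norm{\cdot}_p$ is the norm of $L^p(\R^n)$, and $e_1,\dots,e_n$ is the standard basis.
\item Viscosity supersolutions are as in \cite{CS}. We use only the following consequence of the definition and of the nonnegativity of the kernels: if $v$ is bounded and smooth, $v\leq u$ in $\R^n$, and $v(x_0)=u(x_0)$ at some $x_0\in B_1$, then $M^-(v,x_0)\leq f(x_0)$.
\item The fractional Laplacian $\FL$ is the Fourier multiplier $|\xi|^{2-\sigma}$. For $P\in C_c^\infty(\R^n)$ it is given by the classical formula (see \cite{Kw})
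\begin{equation}\label{eq:FL}
\FL P(x)=-\sigma(2-\sigma)\,\gamma_{n,\sigma}\int_{\R^n}\frac{\delta P(x,y)}{|y|^{n+2-\sigma}}\,dy,
\end{equation}
where $\gamma_{n,\sigma}=2^{-1-\sigma}\pi^{-n/2}\,\Gamma(\frac{n+2-\sigma}{2})/\Gamma(1+\frac\sigma2)\leq C$.
\end{enumerate}

\section{A Convex Potential With Bounded Hessian}\label{sec:Potential}

This section involves no nonlocal operators. Its purpose is to prove the following statement.

\begin{prop}[The Potential]\label{prop:Potential}
For every nonnegative $g\in C_c(B_2)$ there is $P\in C_c^\infty(\R^n)$ such that $D^2P\geq0$ and $\Delta P\geq g$ in $B_3$, and
\[
\norm{P}_\infty+\norm{\nabla P}_\infty\leq C\norm{g}_n,\qquad \norm{D^2P}_\infty\leq C\norm{g}_\infty.
\]
\end{prop}

We may assume $g\not\equiv0$. Define $a,b>0$ by
\[
|B_a|=2\int_{\R^n}g^n\,dx,\qquad b=\max\{\norm{g}_\infty,\,2na\}.
\]
Then $a=C\norm{g}_n$ and $a\leq b\leq C\norm{g}_\infty$. For $h\in(0,1)$ put $\tau=h^2/(2n)$ and
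\[
J\psi(x)=\frac1{2n}\sum_{i=1}^n\big(\psi(x+he_i)+\psi(x-he_i)\big),\qquad \Delta_h\psi=\frac{J\psi-\psi}{\tau}.
\]
Thus $\Delta_h$ is the usual discrete Laplacian. The average $J$ preserves both order and convexity, and $\Delta_h\psi\geq0$ whenever $\psi$ is convex.

\begin{lem}[The Lattice Problem]\label{lem:Lattice}
For all small $h$ there is a convex function $\phi_h:\R^n\to\R$ with
\[
g\leq\Delta_h\phi_h\leq b\ \text{ on }h\Z^n,\qquad |\phi_h(x)|\leq a(2+|x|^2)\ \text{ in }\R^n.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Lattice}]
Let $Z=h\Z^n\cap B_3$, a finite set. Call a convex function $\psi:\R^n\to\R$ \emph{admissible} if
\begin{equation}\label{eq:Admissible}
\psi\leq a|x|^2\ \text{ in }\R^n\qquad\text{and}\qquad \psi+\tau g\leq J\psi\ \text{ on }Z.
\end{equation}
For example, $b\sum_{z\in Z}|x-z|$ minus a large constant is admissible. Let $\phi_h$ be the supremum of all admissible functions. It is itself admissible, because $J$ preserves order. Hence $\Delta_h\phi_h\geq g$ on $Z$, and also on the rest of $h\Z^n$, where $g=0$.

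\emph{Step 1: the upper bound on $\Delta_h\phi_h$.} Consider the convex function
\[
\psi=\max\{\phi_h,\ J\phi_h-\tau b\}.
\]
It lies below $a|x|^2$, since $J\phi_h\leq J(a|x|^2)=a|x|^2+2na\tau$. On $Z$ we have $\psi+\tau g\leq J\phi_h\leq J\psi$, since $\phi_h$ is admissible and $g\leq b$. So $\psi$ is admissible, and therefore $\psi\leq\phi_h$. This says that $\Delta_h\phi_h\leq b$.

\emph{Step 2: the lower bound on $\phi_h$.} It suffices to show that $\phi_h(0)\geq-a$, because then convexity gives
\[
\phi_h(x)\geq2\phi_h(0)-\phi_h(-x)\geq-2a-a|x|^2.
\]
Suppose that $\phi_h(0)<-a$, and fix $p\in B_a$. Let $\ell$ be the affine function of slope $p$ with $\min_Z(\phi_h-\ell)=0$, and let $T=\{z\in Z:\phi_h(z)=\ell(z)\}$. We claim that
\begin{equation}\label{eq:Tight}
\Delta_h\phi_h(z)=g(z)>0\quad\text{for some }z\in T.
\end{equation}
If not, consider $\psi=\max\{\phi_h,\ell+\varepsilon\}$ for small $\varepsilon>0$. As $\ell(0)\leq\phi_h(0)<-a$, we have $\ell+\varepsilon\leq a|x|-a\leq a|x|^2$. The second condition in \eqref{eq:Admissible} also holds for $\psi$ at each $z\in Z$:
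\begin{itemize}
\item if $z\notin T$, because $\psi(z)=\phi_h(z)$ and $\psi\geq\phi_h$;
\item if $z\in T$ and $g(z)=0$, because $\psi$ is convex;
\item if $z\in T$ and $g(z)>0$, because it holds strictly for $\phi_h$, while $\psi(z)=\phi_h(z)+\varepsilon$ and $\psi\geq\phi_h$.
\end{itemize}
Thus $\psi$ is admissible and exceeds $\phi_h$ on $T$. This contradiction proves \eqref{eq:Tight}.

The point $z$ in \eqref{eq:Tight} lies in $B_2$, so its neighbors $z\pm he_i$ belong to $Z$. Hence $\phi_h(z\pm he_i)\geq\phi_h(z)\pm hp_i$, which means that $p$ lies in the box
\[
Q_z=\prod_{i=1}^n\left[\frac{\phi_h(z)-\phi_h(z-he_i)}{h},\ \frac{\phi_h(z+he_i)-\phi_h(z)}{h}\right].
\]
The side lengths of $Q_z$ add up to $h\Delta_h\phi_h(z)=hg(z)$, so $|Q_z|\leq h^ng(z)^n$. Since $p\in B_a$ was arbitrary, such boxes cover $B_a$, and
\[
2\int_{\R^n}g^n\,dx=|B_a|\leq\sum_{z\in Z}h^ng(z)^n.
\]
The right hand side is a Riemann sum for $\int g^n\,dx$, so this is false for small $h$.
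\end{proof}

It remains to pass to the limit, mollify, and cut off.

\begin{proof}[Proof of Proposition \ref{prop:Potential}]
The $\phi_h$ are convex and locally uniformly bounded, hence locally uniformly Lipschitz. Along a sequence $h\to0$ they converge locally uniformly to a convex $\phi_0$ with $|\phi_0|\leq a(2+|x|^2)$. For $0\leq\zeta\in C_c^\infty(\R^n)$, summation by parts gives
\[
h^n\sum_{h\Z^n}g\,\zeta\ \leq\ h^n\sum_{h\Z^n}\phi_h\,\Delta_h\zeta\ \leq\ b\,h^n\sum_{h\Z^n}\zeta.
\]
In the limit, $g\leq\Delta\phi_0\leq b$ in the sense of distributions.

Choose a mollifier $\rho\geq0$ supported in $B_1$ with $\rho*g\geq g-2na$, which is possible since $g$ is uniformly continuous. The function $\phi=\rho*\phi_0+a|x|^2$ is smooth and convex, with $g\leq\Delta\phi\leq2b$ in $\R^n$ and $|\phi|\leq Ca$ in $B_5$. By convexity, $0\leq D^2\phi\leq2b\Id$ in $\R^n$ and $|\nabla\phi|\leq Ca$ in $B_4$. Take $P=\chi\phi$, where $\chi\in C_c^\infty(B_4)$ is a fixed cutoff equal to $1$ on $B_3$.
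\end{proof}

\section{The Fractional-Order Barrier}\label{sec:Barrier}

We now apply $\FL$ to the potential. One lemma controls the size of the result, and another controls its fractional Hessian.

\begin{lem}[Interpolation]\label{lem:Interpolation}
If $P\in C_c^\infty(\R^n)$, then $\FL P$ is smooth and
\[
\norm{\FL P}_\infty\leq C\norm{P}_\infty^{\sigma/2}\norm{D^2P}_\infty^{(2-\sigma)/2}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Interpolation}]
Smoothness holds because $|\xi|^{2-\sigma}\widehat P(\xi)$ decays rapidly. In \eqref{eq:FL}, use $|\delta P|\leq\norm{D^2P}_\infty|y|^2$ for $|y|<r$ and $|\delta P|\leq4\norm{P}_\infty$ for $|y|\geq r$. This gives
\[
|\FL P|\leq C\sigma(2-\sigma)\left(\frac{r^\sigma}{\sigma}\norm{D^2P}_\infty+\frac{r^{\sigma-2}}{2-\sigma}\norm{P}_\infty\right).
\]
If $P\not\equiv0$, choose $r^2=\norm{P}_\infty/\norm{D^2P}_\infty$.
\end{proof}

\begin{lem}[Convexity Gives a Subsolution]\label{lem:Symbol}
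Let $P\in C_c^\infty(\R^n)$ and $w=\FL P$. At every point where $D^2P(x)\geq0$,
\[
H(w,x)\geq c\,\Delta P(x)\Id.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:Symbol}]
By Fourier inversion and Fubini's theorem, $H$ acts on $w$ as the multiplier $-m(\xi)$, where
\[
m(\xi)=(2-\sigma)\int_{\R^n}2\big(1-\cos(y\cdot\xi)\big)\frac{y\otimes y}{|y|^{n+\sigma+2}}\,dy.
\]
Reflecting and permuting coordinates shows that $m(e_1)=\operatorname{diag}(\alpha,\beta,\dots,\beta)$ for some numbers $\alpha,\beta$. (If $n=1$, omit all terms containing $\beta$.) By rotation and scaling,
\[
|\xi|^{2-\sigma}m(\xi)=\alpha\,\xi\otimes\xi+\beta\big(|\xi|^2\Id-\xi\otimes\xi\big),
\]
and consequently
\begin{equation}\label{eq:Identity}
H(w,\cdot)=\alpha\,D^2P+\beta\,(\Delta P\,\Id-D^2P).
\end{equation}
Now $2(1-\cos y_1)\geq y_1^2/2$ in $B_1$, and $(2-\sigma)\int_0^1t^{1-\sigma}dt=1$. Restricting the integral for $m(e_1)$ to $B_1$ therefore yields
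\[
\alpha\geq\frac12\int_{S^{n-1}}\omega_1^4\,d\omega\geq c,\qquad \beta\geq\frac12\int_{S^{n-1}}\omega_1^2\omega_2^2\,d\omega\geq c.
\]
Where $D^2P\geq0$, the matrices $D^2P$ and $\Delta P\,\Id-D^2P$ in \eqref{eq:Identity} are both nonnegative, and their sum is $\Delta P\,\Id$. The lemma follows.
\end{proof}

Together with Proposition \ref{prop:Potential}, these lemmas answer Question \ref{q:Basic}.

\begin{cor}[The Barrier]\label{cor:Barrier}
There is $C_0=C_0(n)$ such that for every nonnegative $g\in C_c(B_2)$ there is a smooth function $w$ on $\R^n$ satisfying
\begin{itemize}
\item[(i)] $H(w,x)\geq g(x)\Id$ for $x\in B_3$;
\item[(ii)] $\norm{w}_\infty\leq C_0\norm{g}_\infty^{(2-\sigma)/2}\norm{g}_n^{\sigma/2}$;
\item[(iii)] $|w(x+z)-w(x)|\leq C_0\norm{g}_\infty|z|^{\sigma/2}$ for $x,z\in\R^n$.
\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:Barrier}]
Take $w=c^{-1}\FL P$, with $P$ from Proposition \ref{prop:Potential} and $c$ from Lemma \ref{lem:Symbol}. Then (i) is Lemma \ref{lem:Symbol} and (ii) is Lemma \ref{lem:Interpolation}. For (iii), apply Lemma \ref{lem:Interpolation} to $P(\cdot+z)-P$. This function is bounded by $C\norm{g}_n|z|\leq C\norm{g}_\infty|z|$, and its Hessian is bounded by $C\norm{g}_\infty$.
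\end{proof}

\section{Proof of The Main Theorem}\label{sec:Proof}

We slide the barrier under $u$. Property (iii) serves only to confine all possible touching points to one compact set, chosen in advance.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We may assume that $\inf u<0$. Replace $f$ by $f^+$, and extend it to a bounded, nonnegative, continuous function on $\R^n$.

\emph{Step 1: a compact set of contact points.} Let $N=2C_0(\norm{f}_\infty+1)/\lambda$. Let $\mathcal V$ be the family of bounded smooth functions $v$ such that
\[
v\leq\min\{u,0\}\text{ in }\R^n,\qquad H(v,\cdot)\geq0\text{ in }B_3,\qquad [v]_{C^{\sigma/2}(\R^n)}\leq N.
\]
The family contains the constant $\inf u$ and is equicontinuous, so $V=\sup_{v\in\mathcal V}v$ is continuous. Since $u$ is lower semicontinuous, the set
\[
S=\{x\in\overline{B_1}:\ u(x)\leq V(x)\}
\]
is compact. It contains the minimum points of $u$, so it is not empty. Every $v\in\mathcal V$ competes in \eqref{eq:Envelope}, hence $V\leq\Gamma_u\leq u$ in $B_1$ and $S\cap B_1\subset K_u$. As $\partial B_1$ has measure zero, it is enough to prove the estimate with $S$ in place of $K_u$.

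\emph{Step 2: choice of the barrier.} Let $F=\norm{f}_{L^\infty(S)}$. For $k\geq2$ define
\[
g_k(x)=\big(f(x)+\tfrac1k\big)\big(1-k\dist(x,S)\big)^+.
\]
Then $g_k\in C_c(B_2)$, $0\leq g_k\leq\norm{f}_\infty+1$, and $g_k>f$ on $S$. Dominated convergence gives
\begin{equation}\label{eq:Limits}
\norm{g_k}_n\to\norm{f}_{L^n(S)},\qquad \norm{(g_k-F)^+}_n\to0.
\end{equation}
Apply Corollary \ref{cor:Barrier} to $\min\{g_k,F\}$ and to $(g_k-F)^+$, and let $W$ be the sum of the two barriers divided by $\lambda$. Then $H(W,\cdot)\geq\lambda^{-1}g_k\Id$ in $B_3$, $[W]_{C^{\sigma/2}(\R^n)}\leq N$, and
\begin{equation}\label{eq:WBound}
\norm{W}_\infty\leq\frac{C_0}{\lambda}\Big(F^{\frac{2-\sigma}{2}}\norm{g_k}_n^{\frac\sigma2}+(\norm{f}_\infty+1)^{\frac{2-\sigma}{2}}\norm{(g_k-F)^+}_n^{\frac\sigma2}\Big).
\end{equation}

\emph{Step 3: comparison.} We claim that $-\inf u\leq2\norm{W}_\infty$. Otherwise
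\[
\mu:=\inf_{\R^n}(u-W)<-\norm{W}_\infty.
\]
Outside $B_1$ we have $u-W\geq-\norm{W}_\infty$, so this infimum is attained at some $x_0\in B_1$. The function $v=W+\mu$ is negative, lies below $u$, and equals $u$ at $x_0$. Hence $v\in\mathcal V$ and $x_0\in S$. For every $A\geq0$ with $\Tr(A)\geq\lambda$ we have $\Tr(A\,H(v,x_0))\geq g_k(x_0)$. Testing \eqref{eq:Main} with $v$ now gives
\[
f(x_0)\geq M^-(v,x_0)\geq g_k(x_0)>f(x_0),
\]
which is absurd. This proves the claim. Letting $k\to\infty$ in \eqref{eq:WBound} and using \eqref{eq:Limits}, we obtain the theorem with $C(n)=2C_0$.
\end{proof}

\section{Improved Exponents When $\sigma\neq1$}\label{sec:Exponents}

Lemma \ref{lem:Interpolation} does not use the gradient bound in Proposition \ref{prop:Potential}. Taking that bound into account improves the power of the $L^n$ norm.

\begin{thm}\label{thm:Improved}
Under the assumptions of Theorem \ref{thm:Main},
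\[
-\inf_{B_1}u\leq\frac{C(n)}{\lambda|\sigma-1|}\times
\begin{cases}
\norm{f^+}_{L^\infty(K_u)}^{1-\sigma}\norm{f^+}_{L^n(K_u)}^{\sigma}&\text{if }0<\sigma<1,\\[3pt]
\norm{f^+}_{L^n(K_u)}&\text{if }1<\sigma<2.
\end{cases}
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:Improved}]
By Proposition \ref{prop:Potential} and \eqref{eq:FL}, the barrier of Corollary \ref{cor:Barrier} satisfies
\[
\norm{w}_\infty\leq C\sigma(2-\sigma)\int_0^\infty\min\big\{\norm{g}_\infty t^2,\ \norm{g}_n t,\ \norm{g}_n\big\}\,t^{\sigma-3}\,dt.
\]
We may assume $g\not\equiv0$. If $\sigma<1$, use the first two entries of the minimum and split at $t=\norm{g}_n/\norm{g}_\infty$. The integral is then at most $\norm{g}_\infty^{1-\sigma}\norm{g}_n^\sigma/(\sigma(1-\sigma))$. If $\sigma>1$, use the last two entries and split at $t=1$. The integral is then at most $\norm{g}_n/((\sigma-1)(2-\sigma))$. Repeat Section \ref{sec:Proof} with these bounds in place of Corollary \ref{cor:Barrier}(ii).
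\end{proof}

\begin{rem}
For $\sigma>1$, an estimate by $\norm{f^+}_{L^n(B_1)}$, with a constant depending also on $\Lambda$, is stated by Kitano \cite[Remark 3.2]{Ki2}. For $\sigma<1$, the power $\sigma$ of the $L^n$ norm cannot be increased. Indeed, fix a nonzero $u_1\in C_c^\infty(B_1)$ with $u_1\leq0$, and let $u_r(x)=r^\sigma u_1(x/r)$ for $r<1$. Then $M^-(u_r,\cdot)$ is bounded independently of $r$ and is nonpositive off the support of $u_r$. So $u_r$ solves \eqref{eq:Main} with a uniformly bounded right hand side whose $L^n$ norm is $O(r)$, while $-\inf u_r=r^\sigma\norm{u_1}_\infty$.
\end{rem}

\end{document}
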